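\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Nonlinear stability and thickness law of collapsing thick shells of matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a spherical macroshell made of $N$ charged dust microshells which cross one another freely, around a core of arbitrary mass and charge and with any cosmological constant. From the exact junction conditions, with no mean field approximation, we obtain a necessary and sufficient condition for the microshells to remain confined. When it holds, we prove that the internal energy scales as $R^{-4/3}$ and the time-averaged mean thickness as $R^{2/3}$, where $R$ is the radius. To first order in its thickness, the macroshell moves as a thin shell with a polytropic surface pressure of exponent $5/3$. The error bounds are uniform in $N$ and hold across horizons. In particular, the mean thickness grows relative to the radius during the collapse, contrary to the mean field expectation.
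\end{abstract}

\section{Introduction}

A thin shell is one of the few self-gravitating bodies whose collapse can be followed exactly, because the junction conditions reduce the field equations to one ordinary differential equation~\cite{Israel}. This idealisation is useful only if a shell which starts slightly thick stays thin. Alberghi, Casadio and Fazi~\cite{ACF} studied the question for a \emph{macroshell} made of many $\delta$-like \emph{microshells}. They took a light neutral macroshell outside the horizon of a heavy neutral core, merged all microshells but one, and froze the mass parameter between the two resulting shells. From plots of the effective potential they concluded that the microshells stay confined and that the ratio of thickness to radius decreases.

Several related results are available. The law for a single transparent crossing is known~\cite{cross}, and repeated crossings have been followed numerically for two shells~\cite{two} and for many~\cite{GR}. Gleiser and Ramirez~\cite{split} test the stability of a thin shell by the relative acceleration of two infinitesimally separated components. Thickness corrections for dust which does not cross were computed in Ref.~\cite{KM}, and weak solutions in which dust accumulates into thin shells were recently constructed in Ref.~\cite{Smith}. A width proportional to $R^{2/3}$ is suggested by adiabatic arguments for Newtonian pancakes~\cite{pancake} and by the quantum ground state of Ref.~\cite{ACVV}. To our knowledge, none of these works bounds the thickness of the exact $N$-shell system along the collapse. The difficulty is that a layer of thickness $\delta$ performs of order $\delta^{-1/2}$ internal oscillations while it falls, and every crossing changes the geometry.

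In this paper we solve the problem under the following conditions:
\begin{enumerate}
\item[(i)] The space-time is spherically symmetric. It contains $N\ge2$ dust microshells of rest masses $m_i>0$ and charges $q_i$, with $M=\sum m_i$, separated by electrovacuum.
\item[(ii)] Crossings are transparent: each microshell keeps its mass, charge and four-velocity.
\item[(iii)] $|q_i|\le Zm_i$, and the charge of the core satisfies $|Q_\inn|\le ZM$. The number $Z$ is arbitrary and only enters the constants.
\item[(iv)] The initial thickness and relative velocities are small, in the sense of Section~\ref{sec:stab}.
\end{enumerate}
The macroshell need not be light or neutral, nor lie outside a horizon.

We find that the microshells are confined if and only if, for every non-empty proper subset $S$ of them, with mass $m_S$ and charge $q_S$,
\begin{equation}
\Gamma(S)\equiv m_S(M-m_S)+(Q_\inn+q_S)^2-Q_\inn^2-\frac{m_S}{M}\,\cQ>0 ,
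\label{Gamma}
\end{equation}
where $\cQ=Q_\out^2-Q_\inn^2$ and $Q_\out$ is the total charge. This always holds in the setting of Ref.~\cite{ACF}. A perturbation of size $d$ then produces a thickness $O(d)$ for given microshells, and $O(d^{2/3})$ uniformly in their number. The mass-weighted mean thickness is $O(d)$ uniformly in $N$, and its time average scales as $R^{2/3}$. The radius obeys Israel's equation with $M$ replaced by $M+E_0(R_0/R)^{4/3}$, where $E_0$ is the initial internal energy. The last two laws have relative error $O(d^{1/3})$ uniformly in $N$. They hold for every solution, with no assumption of equilibrium or ergodicity.

The method is to slice the space-time by radial geodesics in the rest frame of the macroshell. The exact dynamics then becomes a controlled perturbation of a system of parallel sheets, whose potential is homogeneous of degree one. We use units with $G=c=1$.

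\section{Single shell dynamics}

In an empty region the areal radius $r$ satisfies
\begin{equation}
\nabla^ar\,\nabla_ar=A\equiv1-\frac{2\mu}{r}+\frac{Q^2}{r^2}-\frac{\Lambda}{3}r^2 ,
\qquad
\nabla_a\nabla_br=\frac{A'}{2}\,g_{ab} .
\label{vac}
\end{equation}
Here $g_{ab}$ is the two-dimensional metric orthogonal to the spheres, with curvature scalar $-A''$, and a prime is $\partial_r$ at fixed $\mu$ and $Q$. Consider a radial world line with proper time $\tau$ and proper acceleration $\gamma$. Let $p$ and $n$ be the derivatives of $r$ along its unit tangent and outward unit normal. Then $n^2-p^2=A$ and
\begin{equation}
\frac{\rmd r}{\rmd\tau}=p ,\qquad
\frac{\rmd p}{\rmd\tau}=\gamma n-\frac{A'}{2} ,\qquad
\frac{\rmd n}{\rmd\tau}=\gamma p .
\label{line}
\end{equation}

We write $[Y]$ for the outer minus the inner value of a quantity at a shell, and $\bar Y$ for their mean. For dust of mass $m$ and charge $q$, the junction conditions~\cite{Israel} state that $r$ and $p$ are continuous and
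\begin{equation}
[Q]=q ,\qquad [n]=-\frac mr ,\qquad [\gamma]=\frac m{r^2} ,\qquad
m\bar\gamma=\frac{q\bar Q}{r^2} .
\label{junction}
\end{equation}
Since $[A]=-2m\bar n/r$, they imply
\begin{equation}
[\mu]=m\bar n+\frac{q\bar Q}{r}
\label{mjump}
\end{equation}
and Israel's equation
\begin{equation}
p^2=F(r;m)\equiv\left(\frac{r(A_\inn-A_\out)}{2m}+\frac m{2r}\right)^2-A_\inn .
\label{F}
\end{equation}

We shall also need a converse. Suppose that (\ref{line}) and (\ref{junction}) hold, the former on the inner side only, and define the outer $\mu$ by $n^2-p^2=A$. From $(rA)'=1-Q^2/r^2-\Lambda r^2$ one finds
\[
\tfrac12[A']=\frac{m\bar n}{r^2}-\frac{q\bar Q}{r^3}=[\gamma n] .
\]
Also $\rmd[n]/\rmd\tau=[\gamma]p$. Thus (\ref{line}) holds on the outer side, and differentiating $n^2-p^2=A$ shows that the outer $\mu$ is constant.

\section{The macroshell model}

\subsection{Exact equations of motion}

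Near the macroshell we write
\begin{equation}
\rmd s^2=-\alpha^2\rmd t^2+\rmd x^2+r^2\rmd\Omega^2 .
\label{metric}
\end{equation}
The lines of constant $t$ are radial geodesics and $x$ is proper distance along them, so these coordinates are regular at horizons. Let $u$ and $\beta$ denote the components of $\rmd r$ along $\alpha^{-1}\partial_t$ and $\partial_x$, with $\beta^2-u^2=A$. Between microshells, the vacuum equations give
\begin{equation}
r_x=\beta ,\qquad \beta_x=\tfrac12A' ,\qquad u_x=0 ,\qquad
\alpha_{xx}=\tfrac12A''\alpha .
\label{slice}
\end{equation}
Let microshell $i$ have position $x_i$ and rapidity $\theta_i$, put $z_i=q_i/m_i$, and denote $\rmd/\rmd t$ by a dot. On its world line,
\[
p=u\cosh\theta_i+\beta\sinh\theta_i ,\quad
n=\beta\cosh\theta_i+u\sinh\theta_i ,\quad
\gamma=\alpha^{-1}(\dot\theta_i+\alpha_x)\cosh\theta_i .
\]
The functions $r$ and $\alpha$ are continuous, and (\ref{junction}) becomes
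\begin{gather}
[Q]=q_i ,\quad
[\beta]=-\frac{m_i\cosh\theta_i}{r_i} ,\quad
[u]=\frac{m_i\sinh\theta_i}{r_i} ,\quad
[\alpha_x]=\frac{\alpha_im_i}{r_i^2\cosh\theta_i} ,
\label{jumps}\\
\dot x_i=\alpha_i\tanh\theta_i ,\qquad
\dot\theta_i=-\bar\alpha_x(x_i)+\frac{\alpha_iz_i\bar Q_i}{r_i^2\cosh\theta_i} .
\label{motion}
\end{gather}

Let $X=\sum m_ix_i/M$, $y=x-X$ and $y_i=x_i-X$. A superscript ``$-$'' denotes the inner vacuum solution, with parameters $M_\inn$ and $Q_\inn$, continued through the layer by (\ref{slice}). We define $(R,U,B)$ as the values of $(r^-,u^-,\beta^-)$ at $X$, and call $R$ the radius of the macroshell. We normalise $t$ by $\alpha^-(X)=1$ and set $a=\alpha^-_x(X)$. Then (\ref{vac}) gives
\begin{equation}
\dot R=U+B\dot X ,\qquad
\dot U=aB-\tfrac12A_\inn' ,\qquad
\dot B=aU+\tfrac12A_\inn'\dot X .
\label{centre}
\end{equation}
The remaining gauge function $a(t)$ is fixed by preserving the rest frame condition $\sum m_i\theta_i=0$. The variables $(y_i,\theta_i,R,U,B)$ determine the geometry of the slice through (\ref{slice}) and (\ref{jumps}). Hence (\ref{motion}) and (\ref{centre}) form a closed system.

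Transparency means that these variables are continuous at crossings. The mass parameters are then updated automatically. If two microshells cross between regions of masses $\mu_<$ and $\mu_>$, Eq.~(\ref{mjump}) gives the known law~\cite{cross}
\[
\mu_{\rm before}+\mu_{\rm after}=\mu_<+\mu_>+\frac{m_1m_2\cosh(\theta_1-\theta_2)-q_1q_2}{r} .
\]

To include multiple, grazing and accumulating crossings, we understand solutions in Filippov's sense. They are Lipschitz, and where some $x_i$ coincide their derivative is a convex combination of the vector fields of the compatible orderings. Such solutions exist locally, can be continued until they leave every compact subset of the domain, and are preserved under uniform limits with vanishing errors~\cite{Filippov}. We do not need uniqueness. All differential relations below hold for almost every $t$.

\begin{lemma}
Every solution defines a space-time which is electrovacuum between the microshells and satisfies (\ref{junction}) on them. In particular, the outer mass $M_\out$ is constant.
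\end{lemma}

\begin{proof}
A Lipschitz function has zero derivative almost everywhere on its zero set. So at almost every time, coincident microshells have equal $\theta_i$ and $\dot\theta_i$. For any ordering, their jumps and the mass-weighted mean of their equations (\ref{motion}) are those of one shell with the total mass and charge. We treat them as that shell.

The vacuum equations not contained in (\ref{slice}) are the vanishing of
\[
e_1=r_t-\alpha u ,\qquad e_2=u_t-\alpha_x\beta+\tfrac12\alpha A' ,\qquad e_3=\beta_t-\alpha_xu .
\]
In a gap with $\dot\mu=0$, Eq.~(\ref{slice}) gives $\partial_xe_1=e_3$, $\partial_xe_2=0$ and $\partial_xe_3=A''e_1/2$. The $e_k$ therefore vanish across the gap if they vanish at one point. On a world line their vanishing is equivalent to (\ref{line}). They vanish in the inner region by (\ref{centre}). The converse at the end of Section~2 carries this, together with $\dot\mu=0$, across each shell in turn.
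\end{proof}

\subsection{The effective potential}

Let $m(x)$ be the rest mass below $x$, and let $\Gamma(x)$ be (\ref{Gamma}) evaluated on the set of microshells below $x$. Thus
\[
\Gamma=P+\Pi ,\qquad P=m(M-m) ,\qquad \Pi=Q^2-Q_\inn^2-\cQ\,m/M ,
\]
and $P$ and $\Pi$ vanish outside the layer. We define the thickness $\delta=\max x_i-\min x_i$, the \emph{mean thickness} $D$ and the internal energy $E$ by
\begin{equation}
D=\frac1{M^2}\int\Gamma\,\rmd x ,\qquad
V=\frac{M^2D}{2R^2} ,\qquad
K=\frac12\sum m_i\theta_i^2 ,\qquad E=K+V .
\end{equation}
For uncharged microshells, $D=M^{-2}\sum_{i<j}m_im_j|x_i-x_j|$. The function $V$ is the potential of parallel gravitating and charged sheets~\cite{sheets} in their centre of mass frame. It produces the accelerations
\begin{equation}
f_i=-\frac1{m_i}\frac{\partial V}{\partial x_i}
=\frac{[\Gamma]_i}{2m_iR^2}
=\frac{z_i\bar Q_i-\bar m_i}{R^2}-a_0 ,
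\qquad a_0=\frac{\cQ-M^2}{2MR^2} ,
\label{f}
\end{equation}
where $\bar m_i$ is the mean of $m(x)$ on the two sides of microshell $i$. Condition (\ref{Gamma}) reads $\kappa>0$, where
\[
\kappa=\min_S\frac{\Gamma(S)}{m_S(M-m_S)}
\]
and $S$ runs over non-empty proper subsets.

\subsection{Size of the corrections}

The self-gravity $g$ of the macroshell and the collapse rate $\omega$ are defined by
\begin{equation}
g=\frac M{R^2} ,\qquad
\omega^2=\frac{U^2}{R^2}+\frac{|M_\inn|+M}{R^3}+\frac{M^2}{R^4}+|\Lambda| ,
\end{equation}
and we put $\lambda=\omega/g$ and $b=1+\omega R$. The internal motion is measured by the velocities
\begin{equation}
h_i^2=\theta_i^2+g|y_i| ,\qquad h=\max h_i ,\qquad
v^2=\frac1M\sum m_ih_i^2 ,\qquad k_i^2=h_i^2+v^2 .
\end{equation}
The small parameter is $\eps=\lambda h$, the ratio of the oscillation time $h/g$ to the collapse time $1/\omega$.

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants which depend only on $Z$, and also on $\kappa$ when $\kappa>0$ is assumed. The definitions give
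\begin{equation}
\lambda\ge1 ,\quad gR\le b\le2\lambda^2gR ,\quad
g\delta\le2h^2 ,\quad b\delta\lesssim\eps^2R ,\quad \omega^2\delta\lesssim\eps^2g .
\label{scales}
\end{equation}
Condition (iii) gives $|f_i|+|a_0|\lesssim g$ and $|\Pi|\lesssim M\min(m,M-m)\lesssim P$. Moreover $\int P\,\rmd x=\sum_{i<j}m_im_j|x_i-x_j|$ lies between $\frac12M\sum m_i|y_i|$ and $M\sum m_i|y_i|$. Therefore
\begin{equation}
K+|V|\lesssim Mv^2 ,\qquad\text{and}\qquad E\asymp Mv^2\ \text{ if }\kappa>0 .
\label{coercive}
\end{equation}

\begin{lemma}\label{lem:slice}
If $\eps$ is below a constant depending only on $Z$, then (\ref{slice}) and (\ref{jumps}) can be solved across the layer, $a$ is uniquely determined, and
\begin{gather}
\beta=\beta^--\frac mR\bigl(1+O(\eps^2)\bigr) ,\qquad
|r-R|\lesssim b\left(|y|+v^2/g\right)\lesssim\eps^2R ,
\label{geo}\\
\dot y_i=\theta_i+O(hk_i^2) ,\qquad \dot\theta_i=f_i+O(\lambda^2gk_i^2) ,
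\label{red}\\
\dot X=O(hv^2) ,\qquad a=a_0+O(\lambda^2gv^2) ,
\label{gauge}\\
\dot R/R=U/R+O(\omega\eps) ,\qquad
\left|\frac{\rmd}{\rmd t}\frac UR\right|+|\dot\omega|\lesssim\omega^2 .
\label{slow}
\end{gather}
\end{lemma}

\begin{proof}
From $B^2=U^2+A_\inn$ we have $|B|+|U|\lesssim b$. Suppose that $R/2\le r\le2R$ and $|\beta|+|u|\le C_0b$ up to some point of the layer. There (\ref{mjump}) gives $|\mu-M_\inn|\lesssim mb$, and $|Q^2-Q_\inn^2|\lesssim mM$. Hence, for $l=1,2,3$,
\begin{equation}
|A_\inn^{(l)}|\lesssim\omega^2R^{2-l} ,\qquad
|A^{(l)}-A_\inn^{(l)}|\lesssim\frac{mb}{R^{l+1}}\lesssim\frac mM\,\omega^2R^{2-l} .
\label{Abound}
\end{equation}
By (\ref{scales}), $r$ then varies by $O(\eps^2R)$, while $\beta$ and $u$ vary by at most $gR\,(3+O(\eps^2))$. For large $C_0$ and small $\eps$, the supposed bounds therefore persist across the layer. The same argument applies to the inner solution.

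Put $\Delta=\frac12\left(A'(r)-A_\inn'(r^-)\right)$. Integration gives
\begin{equation}
\beta=\beta^--\sum_{x_j<x}\frac{m_j\cosh\theta_j}{r_j}+\int^x\!\Delta\,\rmd x' ,
\qquad
u=U+\sum_{x_j<x}\frac{m_j\sinh\theta_j}{r_j} .
\label{betau}
\end{equation}
Here $|\Delta|\lesssim mb/R^2+\omega^2|r-r^-|$. Since $m$ is non-decreasing and $\omega\delta$ is small, we obtain $|\beta-\beta^-|\lesssim m/R$ and $|r-r^-|\lesssim m\delta/R$. The integral in (\ref{betau}) is then $O(\eps^2m/R)$, which proves the first part of (\ref{geo}). The second part follows on integrating, because
\begin{equation}
\int^xm\,\rmd x'=\sum m_j(x-x_j)_+\le M\left(|y|+v^2/g\right) .
\label{intm}
\end{equation}

Next take $|a-a_0|\le g$. The equation for $\alpha$ is linear, and its coefficient, including the jumps, has absolute integral $O(g)$. As $g\delta$ is small, $\alpha$ and $\alpha^-$ are close to $1$, with $\alpha^-=1+O(g|y|)$ and $\alpha^-_x=a+O(\omega^2|y|)$. Further,
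\[
\alpha_x-\alpha^-_x=\sum_{x_j<x}\frac{\alpha_jm_j}{r_j^2\cosh\theta_j}
+\frac12\int^x\bigl(\alpha A''(r)-\alpha^-A_\inn''(r^-)\bigr)\,\rmd x' .
\]
By (\ref{Abound}), the integrand is $O\bigl(\omega^2(m/M+|\alpha-\alpha^-|)\bigr)$. As before, this gives $|\alpha_x-\alpha^-_x|\lesssim m/R^2$, so the integrand is in fact $O(\omega^2m/M)$. Equation (\ref{intm}) now gives $\alpha=1+O(g|y|+v^2)$. Each term of the sum is thus $m_jR^{-2}\bigl(1+O(\lambda^2k_j^2)\bigr)$, and
\[
\alpha_x=a+m/R^2+O\bigl(\lambda^2g\,(g|y|+v^2)\bigr) .
\]
Substituting in (\ref{motion}), we find $\dot x_i=\theta_i+O(hk_i^2)$ and $\dot\theta_i=f_i+a_0-a+O(\lambda^2gk_i^2)$. The sum $\sum m_i\dot\theta_i$ is affine in $a$ and equals $M\bigl(a_0-a+O(\lambda^2gv^2)\bigr)$, so it has exactly one zero. This proves (\ref{red}) and (\ref{gauge}). Finally, (\ref{slow}) follows from (\ref{centre}) and $gb/R\le2\omega^2$.
\end{proof}

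\section{Shell stability}
\label{sec:stab}

We denote initial values by $R_0$, $E_0$, $h_0$ and so on, and put $\nu=M/\min m_i$. Define
\begin{gather}
E_*=E_0\left(\frac{R_0}{R}\right)^{4/3} ,\qquad
D_*=\frac{2R^2E_*}{M^2}=\frac{2R_0^2E_0}{M^2}\left(\frac R{R_0}\right)^{2/3} ,\\
H=\left(\frac{R_0}R\right)^{2/3}\min\left\{\nu^{1/2}h_0 ,\
\left(h_0^3+h_0^2\int_0^tg\left(\frac R{R_0}\right)^{2/3}\rmd t'\right)^{1/3}\right\} ,
\label{H}\\
\sigma(t)=\sup_{[0,t]}\lambda H+\int_0^t\omega\lambda H\,\rmd t' .
\end{gather}
These quantities involve only the initial data and the overall motion. We evaluate $\sigma$ in Sections~\ref{sec:thin} and~\ref{sec:core}.

\begin{theorem}
Let $\kappa>0$. There are constants $c,C>0$, depending only on $\kappa$ and $Z$, with the following property. If $0<\sigma(0)<c$, every solution can be continued as long as $\sigma<c$, and during this time
\begin{gather}
h\le CH ,\qquad \delta\le CH^2/g ,
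\label{T1}\\
|E/E_*-1|\le C\sigma ,\qquad D\le(1+C\sigma)D_* ,
\label{T2}\\
\left|\frac1{t_2-t_1}\int_{t_1}^{t_2}\frac D{D_*}\,\rmd t-\frac23\right|
\le C\left(\sigma(t_2)+\frac{\max_{[t_1,t_2]}H/g}{t_2-t_1}\right) ,
\label{T3}\\
\left|\dot R^2-F(R;M+E_*)\right|\le C\,b^2\sigma\,E_*/M .
\label{T4}
\end{gather}
\end{theorem}

The proof occupies the next three subsections. We first work on a time interval on which
\begin{equation}
\eta(t)\equiv\sup_{[0,t]}\eps+\int_0^t\omega\eps\,\rmd t'\le c_0 ,
\label{boot}
\end{equation}
with $c_0$ small, and then remove this assumption.

\subsection{The adiabatic invariant}

Let $W=\sum m_iy_i\theta_i$, so that $|W|\le Mv^2h/g$. Coincident microshells have equal velocities almost everywhere, and $V$ is homogeneous of degree one. For every compatible ordering we therefore have
\[
\dot V=-\sum m_if_i\dot y_i-2V\dot R/R ,\qquad \sum m_if_iy_i=-V .
\]
Lemma~\ref{lem:slice} and $\sum m_ik_i^2=2Mv^2$ then give, for any sign of $\kappa$,
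\begin{equation}
\dot E=-2\,\frac UR\,V+O(\omega\eps Mv^2) ,\qquad
\dot W=2E-3V+O(\eps^2Mv^2) .
\label{EW}
\end{equation}
The rapidly oscillating $V$ can be eliminated between these equations by adding a multiple of $W$ to the energy, a device known for scale-invariant Newtonian potentials~\cite{virial}. Put
\begin{equation}
J=R^{4/3}\left(E-\frac{2U}{3R}\,W\right) .
\end{equation}
By (\ref{coercive}), $J=R^{4/3}E\,(1+O(\eps))$. By (\ref{slow}) and (\ref{EW}),
\[
\dot J=R^{4/3}\,\frac UR\left\{\frac43E-2V-\frac23(2E-3V)\right\}+O(\omega\eps J) ,
\]
and the expression in braces vanishes. Hence
\begin{equation}
E=E_*\bigl(1+O(\eta)\bigr) ,\qquad R^{2/3}v\asymp w\equiv R_0^{2/3}v_0 .
\label{Elaw}
\end{equation}
Since $V/E_*=D/D_*$, the second of Eqs.~(\ref{EW}) also gives
\begin{equation}
\frac{\rmd}{\rmd t}\frac W{E_*}=2-\frac{3D}{D_*}+O(\eta) ,\qquad
\frac{|W|}{E_*}\lesssim\frac hg .
\label{Wlaw}
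\end{equation}

\subsection{Confinement of every microshell}

From $h^2\le\nu v^2$ and (\ref{Elaw}) we obtain the first alternative in (\ref{H}). This deteriorates for large $N$, because a light microshell might take up much of the internal energy. We now show that it can do so only slowly.

Fix $i$. If $m_i>M/2$, then $h_i^2\le2v^2$ and there is nothing to prove. Otherwise define
\[
\psi(y)=\frac{|y|}{2m_i}\times
\begin{cases}\Gamma(\{j:j\ne i\}) ,&y\ge0 ,\\ \Gamma(\{i\}) ,&y<0 .\end{cases}
\]
Then $\psi/R^2\asymp g|y|$. This is the potential which microshell $i$ feels when it is the outermost or the innermost one. Write $f_i=-R^{-2}\,\rmd\psi/\rmd y+\phi$. For $y_i\ge0$, Eq.~(\ref{f}) gives
\begin{equation}
\phi=\frac1{R^2}\sum_{j\ne i}(m_j-z_iq_j)\,\xi_j ,
\label{phi}
\end{equation}
where $\xi_j=1$ if $y_j>y_i$, $\xi_j=0$ if $y_j<y_i$, and $0\le\xi_j\le1$ if $y_j=y_i$. The case $y_i<0$ is the mirror image. Only microshells with $|y_j|\ge|y_i|$ contribute, so $|y_i\phi|\lesssim v^2$. The one-particle version of $J$ is
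\[
J_i=R^{4/3}\left(\frac{\theta_i^2}2+\frac{\psi(y_i)}{R^2}-\frac{2U}{3R}\,y_i\theta_i\right)\asymp R^{4/3}h_i^2 .
\]
The same cancellation as before gives
\[
\dot J_i=R^{4/3}\bigl(\dot y_i\phi+O(\omega v^2+\omega\eps h_i^2)\bigr) .
\]
Put $L=\rho J_i$, where $\rho=\exp(-C\int_0^t\omega\eps\,\rmd t')\asymp1$. For large enough $C$,
\begin{equation}
\dot L\le\rho R^{4/3}\dot y_i\phi+C\omega w^2 .
\label{Ldot}
\end{equation}

Suppose that $L(t_0)\ge w^2$, and let $s=h_i(t_0)$, so that $s\gtrsim v(t_0)$. Consider the interval $I=[t_0,\,t_0+c_1s/g(t_0)]$, with $c_1$ a small constant. We claim that
\begin{equation}
L(t)\le L(t_0)+Cw^2\qquad\text{for }t\in I .
\label{step}
\end{equation}
Since $\omega(t_0)|I|\le c_1c_0$, Eq.~(\ref{slow}) shows that $R$, $g$ and $\omega$ change by less than a factor $2$ on $I$. The last term of (\ref{Ldot}) thus contributes $O(w^2)$.

For the first term, note that $|\dot\theta_i|\lesssim g$ and $|\dot y_i-\theta_i|\lesssim\eps^2k_i$. On $I$, therefore, $\theta_i$ changes by $O(c_1s)$ and $y_i$ by $O(c_1s^2/g)$. At $t_0$, either $\theta_i^2$ or $g|y_i|$ is at least $s^2/2$. In the first case $\dot y_i$ keeps its sign and $|\dot y_i|\ge s/2$ on $I$. In the second case $g|y_i|\gtrsim s^2$ on $I$. In both cases $y_i$ changes sign at most once, and
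\begin{equation}
\int_I\frac{g\,\rmd t}{\sqrt{g|y_i|}}\lesssim1 .
\label{passage}
\end{equation}
(In the first case use $y_i$ as integration variable, with $g|y_i|\lesssim s^2$.) Where $y_i>0$ we have, almost everywhere,
\[
\xi_j\dot y_i=\xi_j\dot y_j-\frac{\rmd}{\rmd t}(y_j-y_i)_+ .
\]
Insert this in (\ref{Ldot}) and (\ref{phi}). The total derivatives contribute $O(w^2)$ after an integration by parts, because $\sum m_j(y_j-y_i)_+\le R^2v^2$ and the weight $\rho R^{-2/3}$ has total variation $O(R^{-2/3})$ on $I$. In the remaining terms,
\[
\xi_j|\dot y_j|\lesssim k_j\sqrt{|y_j|/|y_i|}\le k_j^2\big/\sqrt{g|y_i|} ,
\]
so by (\ref{passage}) they also contribute $O(w^2)$. The part of $I$ where $y_i<0$ is treated in the same way. This proves (\ref{step}).

Over a complete interval $I$, the increase of $L^{3/2}$ is thus at most
\[
Cw^2L(t_0)^{1/2}\lesssim w^2R^{2/3}s\lesssim w^2\int_IgR^{2/3}\,\rmd t .
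\]
Given a time $t$ with $L(t)>w^2$, start from the last earlier time at which $L=w^2$, or from $0$ if there is none. Cover the time up to $t$ by consecutive intervals of this kind. The last, incomplete one multiplies $L$ by at most a constant. Summing, we obtain
\[
R^2h_i^3\lesssim R_0^2h_0^3+w^2\int_0^tgR^{2/3}\,\rmd t' .
\]
Since $v_0\le h_0$, this is the second alternative in (\ref{H}).

We have shown that (\ref{boot}) implies $h\le C_1H$, and hence $\eta\le C_1\sigma$, for a constant $C_1\ge1$. Choose $c=c_0/(2C_1)$. As $\eta(0)=\sigma(0)$, continuity shows that (\ref{boot}) holds as long as $\sigma<c$. Moreover $\sigma\ge\lambda h_0(R_0/R)^{2/3}$, which bounds $R$ from below and $\omega$ from above. On bounded time intervals the solution therefore stays in a compact subset of the domain of Lemma~\ref{lem:slice}, and it can be continued. This proves (\ref{T1}). Equations (\ref{T2}) and (\ref{T3}) follow from (\ref{Elaw}) and (\ref{Wlaw}).

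\subsection{Back-reaction on the trajectory}

We sum (\ref{mjump}) over the microshells and insert (\ref{betau}). This gives the exact identity $M_\out-M_\inn=S_1+S_2+S_3$, with
\begin{align*}
S_1&=\sum_im_i\left(\beta^-(x_i)\cosh\theta_i+U\sinh\theta_i\right) ,\\
S_2&=\sum_j\frac1{r_j}\Bigl\{q_j\bar Q_j-m_j(M-\bar m_j)
-m_j\sum_{i\ {\rm above}\ j}m_i\bigl(\cosh(\theta_i-\theta_j)-1\bigr)\Bigr\} ,\\
S_3&=\int\Delta(x)\sum_{x_i>x}m_i\cosh\theta_i\,\rmd x .
\end{align*}
Let $\simeq$ denote equality up to $O(bMv^2\eps)$. We use $\sum m_iy_i=\sum m_i\theta_i=0$, together with $\sum m_iy_i^2\le Mv^2h^2/g^2$ and $\int P\,\rmd x\le MR^2v^2$.

Since $\beta^-=B+\frac12A_\inn'(R)\,y+O(\omega^2by^2)$, we have $S_1\simeq(M+K)B$.

In $S_2$, the terms containing the rapidities give $-MK/R$. In the others we expand $1/r_j$ to first order. The remainder is negligible, because (\ref{geo}) gives $(r_j-R)^2\lesssim\eps^2Rbk_j^2/g$. The first-order term is evaluated by means of
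\begin{gather*}
m_j(M-\bar m_j)-q_j\bar Q_j=\tfrac12[P-\Pi]_j-a_0R^2m_j ,\\
\sum m_j(r_j-R)=-\frac1R\int P\,\rmd x+O(RMv^2\eps^2) ,\\
\sum(r_j-R)[P-\Pi]_j=-\int(P-\Pi)\,\beta\,\rmd x ,\qquad
\beta=B-\frac mR+O(b\eps^2) ,
\end{gather*}
where both estimates come from (\ref{geo}). The result is
\[
S_2\simeq\frac{\cQ-M^2}{2R}-\frac{MK}R
+\frac1{R^2}\int\left\{a_0RP-\frac{P-\Pi}2\left(B-\frac mR\right)\right\}\rmd x .
\]

For $S_3$, we sum (\ref{mjump}) over the microshells below $x$:
\[
\mu-M_\inn=mB+\frac{Q^2-Q_\inn^2-m^2}{2R}+O(mb\eps) .
\]
Also $R^2\Delta=\mu-M_\inn-(Q^2-Q_\inn^2)/R+O(mb\eps^2)$. Hence
\[
S_3\simeq\frac1{R^2}\int\left\{BP-\frac{mP+(M-m)\Pi}{2R}-\frac{\cQ P}{2MR}\right\}\rmd x .
\]
The two integrands add up to $\frac12(B-M/R)\,\Gamma$. Therefore
\begin{equation}
M_\out-M_\inn-\frac{\cQ}{2R}
\simeq MB-\frac{M^2}{2R}+\left(B-\frac MR\right)E
\simeq(M+E)B-\frac{(M+E)^2}{2R} .
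\label{mass}
\end{equation}
The left side equals $R(A_\inn-A_\out)/2$. Solving for $B$ and using $U^2=B^2-A_\inn$, we find $U^2=F(R;M+E)+O(b^2v^2\eps)$. By (\ref{gauge}), $\dot R^2-U^2=O(b^2v^2\eps)$. Replacing $E$ by $E_*$ costs $O(b^2v^2\sigma)$. This proves (\ref{T4}) and completes the proof of the Theorem.\hfill$\square$

\medskip
A thin shell of proper mass $M+E_*(R)$ has surface pressure
\[
-\frac{\rmd E_*}{\rmd(4\pi R^2)}=\frac23\,\frac{E_*}{4\pi R^2}\propto\left(\frac M{4\pi R^2}\right)^{5/3} .
\]
The purely radial internal motion thus acts on the trajectory as a polytropic tangential pressure.

\subsection{The thin shell limit and the stability criterion}
\label{sec:thin}

Fix the trajectory $R_I(t)>0$, $0\le t\le T$, of a single dust shell, parametrised by proper time. It may cross horizons. Consider macroshells with the same core, total rest mass, total charge and initial $(R,U,B)$. We measure the perturbation by the length
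\[
d=\delta_0+\max_i\theta_i(0)^2/g_0 .
\]
In this subsection constants may also depend on the fixed trajectory.

\begin{corollary}
(a) If $\kappa>0$ and $d>0$ is small enough, every solution extends to $[0,T]$ and obeys (\ref{T1})--(\ref{T4}), with
\[
\sigma\lesssim\min\{(\nu d)^{1/2},d^{1/3}\} ,\qquad
\delta\lesssim\min\{\nu d,d^{2/3}\} ,\qquad
D+|R-R_I|\lesssim d .
\]
The constants and the threshold for $d$ depend on the microshells only through $\kappa$ and $Z$.

(b) If $\kappa=0$, no bound $\delta\le Cd$ holds on $[0,T]$ for all small perturbations, even for fixed microshells.

(c) If $\kappa<0$, there are $c,t_1>0$ and data with arbitrarily small $d$ for which $\delta(t)\ge ct^2$ on $[0,t_1]$.
\end{corollary}

\begin{proof}
(a) We have $h_0^2\asymp d$. While $(R,U,B)$ stays in a fixed neighbourhood of the single shell solution, (\ref{H}) gives the bound on $\sigma$, so the Theorem applies and $v^2\lesssim d$. By (\ref{gauge}), Eqs.~(\ref{centre}) differ by $O(d)$ from the single shell equations, in which $a=a_0$ and $\dot X=0$. By Gronwall's inequality, $(R,U,B)$ stays within $O(d)$ of the single shell solution up to time $T$.

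For (b) and (c) the microshells are fixed, and constants may depend on them. Choose $S$ attaining the minimum $\kappa$. Place the microshells of $S$ at one point, and all the others at a distance $\ell$ above it.

(b) Let the two groups move apart with relative rapidity $\ell^{1/2}$, so that $d\asymp\ell$. Rescale lengths by $\ell$, and times and rapidities by $\ell^{1/2}$. By (\ref{red}), the rescaled solutions are uniformly Lipschitz on bounded intervals. As $\ell\to0$, a subsequence converges to a solution of $\ddot y_i=f_i$ with $R=R_0$. If $\delta\le Cd$, this limit is bounded for all positive times.

While the groups do not overlap, the gap between them contributes nothing to $V$, so their centres move freely. The internal energy of each group is conserved and initially zero. Its potential part is non-negative, since every $\Gamma\ge0$, so each group moves rigidly. Their distance therefore grows linearly, which is a contradiction.

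(c) Start the groups at rest, so that $-E_0\asymp\ell$, and put $s=(\ell+t^2)^{1/2}$. Since $|\dot\theta_i|\lesssim1$, we have $h\lesssim s$, and Lemma~\ref{lem:slice} applies on an interval $[0,t_1]$ independent of $\ell$. Equations (\ref{EW}) give $\dot E=O(s^2)$ and, for small $t_1$ and $\ell$,
\[
\dot W=3K-E+O(s^4)\ge3K+c_2\ell-Ct^3 .
\]
Let $Y=(\sum m_iy_i^2)^{1/4}\lesssim s$ and $\zeta=W/(2Y^3)$. Then $\dot Y=\zeta+O(s^3/Y)$, and $K\ge2\zeta^2Y^2$ by the Cauchy--Schwarz inequality. As long as $Y\ge c's$, it follows that
\[
\dot\zeta=\frac{\dot W}{2Y^3}-\frac{3\zeta\dot Y}Y\ge\frac{c_3\ell}{s^3}-C' ,
\]
where $C'$ depends on $c'$ but $c_3>0$ does not. Integrating twice, with $\zeta(0)=0$ and $Y(0)\asymp\ell^{1/2}$, we get
\[
Y\ge Y(0)+c_3(s-\ell^{1/2})-C''s^2\ge c_4s-C''s^2 ,
\]
with $c_4>0$ independent of $c'$. Take $c'=c_4/2$, and then $t_1$ and $\ell$ small. The bound $Y\ge c's$ persists on $[0,t_1]$, and $\delta\gtrsim Y^2\gtrsim t^2$.
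\end{proof}

The inequality $\Gamma(S)>0$ is the separation test of Refs.~\cite{split} applied to charged dust. Corollary~1 shows that these finitely many tests decide nonlinear confinement. The answer does not depend on $R$, $M_\inn$ or $\Lambda$. Three cases are worth noting.
\begin{itemize}
\item If the core and the macroshell are both neutral, then $\Gamma=m_S(M-m_S)+q_S^2$ and $\kappa\ge1$. This proves the confinement found in Ref.~\cite{ACF}, for all masses and charges.
\item If $q_i=zm_i$ for all $i$, then $\kappa=1-z^2$, whatever the core.
\item Take a neutral macroshell of equal masses $M/N$ and charges $\pm zM/N$, with $z\ge1$. For $|q_S|=jzM/N$ one has $m_S(M-m_S)\ge j(N-j)M^2/N^2$, and the strongest condition comes from $j=1$. Confinement holds exactly when $2z|Q_\inn|<M+(z^2-1)M/N$. A charged core can thus tear a neutral macroshell apart.
\end{itemize}

\subsection{Collapse onto a heavy core}
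\label{sec:core}

The constants of the Theorem do not depend on $M/M_\inn$. We can therefore apply it to the light macroshells of Ref.~\cite{ACF} over a large range of radii.

\begin{corollary}
Let $Q_\inn=Q_\out=0$, $M\le M_\inn/2$, $R_0\ge4M_\inn$ and $|\Lambda|R_0^3\le M_\inn/8$. Release the macroshell from rest, with $U=\theta_i=0$, $B>0$ and $\delta_0>0$. Put $\chi=M_\inn\delta_0/(MR_0)$. There is a constant $C$, depending only on $Z$, such that if
\[
R_0>R_f\ge\max\left\{\frac{M^2}{M_\inn} ,\ CR_0\min\{(\nu\chi)^3,\chi^2\}\right\} ,
\]
then the macroshell reaches $R_f$. Until it does, (\ref{T1})--(\ref{T4}) hold with
\[
\sigma\lesssim(R_0/R_f)^{1/6}\min\{(\nu\chi)^{1/2},\chi^{1/3}\} .
\]
\end{corollary}

\begin{proof}
We argue while $\sigma<c$ and $R_f\le R\le2R_0$, decreasing $c$ if necessary. Then $\omega^2\asymp U^2/R^2+M_\inn/R^3$. By (\ref{mass}),
\[
B=\frac{M_\out-M_\inn}M+\frac M{2R}+O(bv^2) ,\qquad U^2=F(R;M)+O(b^2v^2) .
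\]
The initial data give $\frac12<(M_\out-M_\inn)/M<2$, so $F(R;M)-F(R_0;M)=O(M_\inn/R)$. Since $b^2v^2\lesssim\eps^2\omega^2R^2$ and $U(0)=0$, we obtain $U^2\lesssim M_\inn/R$ and $\omega^2\asymp M_\inn/R^3$.

Next, $-g\le a<0$, $B\ge-O(bv^2)$ and $gb\lesssim M_\inn/R^2$. Equation (\ref{centre}) therefore gives $\dot U\le-M_\inn/(2R^2)$. So $U\le0$, and by (\ref{slow}) the radius never reaches $2R_0$. The bounds on $U$ and $\dot U$ also show that the total time spent in any range $R_1\le R\le2R_1$ is $O(1/\omega)$. Time integrals are thus bounded by geometric sums. We have
\[
\lambda\,(R_0/R)^{2/3}\asymp\lambda_0(R_0/R)^{1/6} ,\qquad \lambda_0^2h_0^2\asymp\chi .
\]
The integral in (\ref{H}) is consequently $O(1/\lambda_0)$, and the stated bound on $\sigma$ follows. For large $C$ it keeps $\sigma$ below $c/2$. The solution then continues until $R=R_f$, which takes a finite time.
\end{proof}

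For these data $D_*=D_0(R/R_0)^{2/3}$. Up to the errors in (\ref{T3}), the time-averaged mean thickness is
\begin{equation}
\langle D\rangle=\frac23\,D_0\left(\frac R{R_0}\right)^{2/3} .
\end{equation}
For the two-shell system to which Ref.~\cite{ACF} reduces the problem, $D=(m_1m_2+q_1^2)\,\delta/M^2$, so the same law holds for $\delta$. It also holds for the areal thickness of a light macroshell outside the horizon, because $\beta$ is then nearly constant by (\ref{geo}) and (\ref{mass}).

Thus $\langle\delta\rangle/R$ \emph{increases} as $R^{-1/3}$. The opposite conclusion was reached in Ref.~\cite{ACF} by holding the internal kinetic energy fixed. Equation (\ref{T2}) shows instead that the steepening well raises the energy as $R^{-4/3}$.

The ratio $M_\inn D_*/(MR)$ of tidal to binding acceleration also grows as $R^{-1/3}$. For fixed $\nu$ it reaches a value independent of $\chi$ at $R\sim\chi^3R_0$. Provided this radius exceeds $M^2/M_\inn$, Corollary~2 therefore covers, up to a constant factor, the whole range in which tides are a small perturbation.

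\section{Conclusions}

We have treated a macroshell of transparent charged microshells by means of the exact junction conditions. Its matter stays confined if and only if (\ref{Gamma}) holds. In that case the internal energy grows as $R^{-4/3}$ during the collapse, the averaged mean thickness shrinks as $R^{2/3}$, and the leading correction to Israel's equation is a polytropic pressure of exponent $5/3$. The bounds are uniform in the number of microshells and are unaffected by horizons.

Some questions remain open. We have not shown that the uniform bound $\delta\lesssim d^{2/3}$ is optimal, nor followed the motion once tidal and binding forces are comparable. We have also excluded non-spherical perturbations, which destabilise static fluid shells~\cite{Pitre}. Finally, the classical mean thickness has the same dependence on $R$ as the quantum width of Ref.~\cite{ACVV}. This suggests that $J$ is a natural starting point for a semiclassical treatment beyond the Hartree approximation.

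\end{document}
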